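\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\head}[1]{\par\bigskip{\bf #1}\par\nobreak\medskip}
\newcommand{\subhead}[1]{\par\bigskip{\it #1}\par\nobreak\medskip}

\begin{document}

\begin{center}
{\bf THE RUNNING COUPLING IN FINITE LIGHT-FRONT SECTORS}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
Abstract
\end{center}

We compute the one-loop ultraviolet logarithm of the three-gluon vertex in discretised light-front quantisation with the zero modes retained. The result holds for every compact simple gauge group, with or without massless quarks, in every sector of fixed $P_-$. It is a closed expression in Bernoulli polynomials of the holonomy. It settles the test proposed by Kim, Matveev, Pivovarov and Vary for $SU(2)$: in no non-trivial sector of gluodynamics can the logarithm be absorbed in the coupling and the holonomy. Nevertheless, with symmetric operator ordering, the two lowest non-trivial sectors determine the continuum one-loop coefficient exactly.

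\head{1. Introduction: Can a finite sector determine the running coupling?}

If $x^-$ has period $L$, the light-front dynamics of gluons splits into sectors with $P_-=2\pi K/L$, each containing a bounded number of gluons. Transverse momenta remain unbounded, so even a small sector has ultraviolet divergences. One may hope to read asymptotic freedom from them.

Kim, Matveev, Pivovarov and Vary \cite{KMPV1} described the Hamiltonian of the $K=1$ sector of $SU(2)$ gluodynamics, zero modes included. Its states are a neutral gluon $c$, or a pair of charged gluons $a$ and $b$. The pair carries the momentum fractions $q$ and $1-q$, where $q$ parametrises the holonomy around the circle. These authors proposed to define a running coupling in this sector. As the decisive test they named the comparison of its leading logarithm with the usual coefficient,
\begin{equation}
\label{beta0}
g(\mu)=g\,(1+\beta_0\tau),\qquad
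\tau=\frac{g^2}{16\pi^2}\ln\frac{\Lambda}{\mu},\qquad
\beta_0=\frac{11}{3}C-\frac43T_R .
\end{equation}
For $SU(2)$ gluodynamics, $\beta_0=22/3$. They left open this test, and also the extension to other groups, to fermions and to larger $K$.

We carry out the test in that full generality. The result is given by Eqs.~(\ref{main}) and (\ref{closed}), and it has three consequences.

(i) In the $K=1$ sector of $SU(2)$, the three helicity components of the vertex $c\to ab$ do not run at a common rate. At $q=1/2$ the coefficients replacing $22/3$ are $15,15,17$ for normal ordering, and $7,7,9$ for symmetric (Weyl) ordering.

(ii) The failure is general. In gluodynamics, for any group, any $K\geq1$ and either ordering, no redefinition of $g$ and $q$ absorbs the logarithm.

(iii) The value of $\beta_0$ can still be obtained without a continuum limit. With Weyl ordering, the coefficient $\beta(K)$ belonging to a neutral gluon of momentum $2\pi K/L$ satisfies
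\begin{equation}
\label{two}
4\beta(2)-\beta(1)=3\beta_0
\end{equation}
for every group, quark representation and regular holonomy.

Section 2 reviews earlier work. Section 3 gives the Hamiltonian for any simple group. Section 4 contains the one-loop calculation. Section 5 derives statements (i)--(iii), and Section 6 concludes.

\head{2. Zero Modes and Asymptotic Freedom}

Maskawa and Yamawaki \cite{MY} showed that the modes with vanishing longitudinal momentum obey constraints. The canonical reduction of $U(N)$ gauge theory on a light-like circle is reviewed by Franke, Novozhilov, Paston and Prokhvatilov \cite{FNPP}, who leave the constraint on the transverse zero modes unsolved. Kalloniatis and Robertson \cite{KR} treated the constraints of electrodynamics perturbatively. In Ref.~\cite{KMPV2} the $SU(2)$ constraint was found to be linear, and the Hamiltonian was quantised with normal ordering. This is the Hamiltonian used in Ref.~\cite{KMPV1}. That zero modes make perturbation theory on a light-like circle delicate was stressed by Hellerman and Polchinski \cite{HP}.

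Asymptotic freedom on the light front has been studied separately. It was established by Thorn \cite{Thorn79}, and in Hamiltonian schemes in Refs.~\cite{Perry,GG}, among others. The calculation closest to ours is that of Thorn in Ref.~\cite{Thorn05}. He uses discrete longitudinal momenta as a regulator, and shows that the singular sums cancel between the triangle and the self-energies. There the holonomy is trivial, the zero modes are omitted, and the remaining sums are replaced by integrals.

The kinematic structure of our Sections 4.2.1 and 4.2.2 is that of Ref.~\cite{Thorn05}. We derive it again because we need it mode by mode and for a general group. The new ingredient is the contribution of the zero modes. In a small sector it is as large as the rest, and with it the sums can be evaluated exactly at finite $K$. We know of no earlier calculation of this kind.

\head{3. Canonical Variables and the Hamiltonian for Any Simple Group}

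The reduction follows Refs.~\cite{FNPP,KMPV2}. The transverse space is a torus. We boost to $L=2\pi$ and rescale the fields so that the integral over $x^-$ becomes an average. The coupling is then $e=g/\sqrt{2\pi}$, and $D_\mu=\partial_\mu+ieA_\mu$.

Let $\langle s,t\rangle$ be the invariant bilinear form used in the action, averaged over $x^-$, and let $T_t$ represent $t$. The constants in Eq.~(\ref{beta0}) are defined by $\tr_{\ad}T_sT_t=C\langle s,t\rangle$ and $\tr_RT_sT_t=T_R\langle s,t\rangle$. For $SU(N)$ we take $C=N$, so that the roots have $\alpha^2=1$. We write
\begin{gather*}
A=\frac{A_1+iA_2}{\sqrt2},\qquad \bar A=A^\dagger,\qquad
\nabla=\frac{\partial_1+i\partial_2}{i\sqrt2},\qquad
\bar\nabla=\frac{\partial_1-i\partial_2}{i\sqrt2},\\
\DD=\nabla+eA,\qquad \bar\DD=\bar\nabla+e\bar A,\qquad \hat p=D_-/i .
\end{gather*}
Massless Dirac quarks in a representation $R$ are equivalent to one Weyl field in $F=R\oplus\bar R$. Let $\psi$ be its dynamical component. The first-order Lagrangian is
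\begin{align}
{\cal L}={}&\langle E,F_{+-}\rangle+\langle F_{+\perp},F_{-\perp}\rangle
-\tfrac12\langle E,E\rangle-\tfrac12\langle F_{12},F_{12}\rangle\nonumber\\
&+\psi^\dagger\big(iD_++\bar\DD\,\hat p^{-1}\DD\big)\psi .
\label{lagr}
\end{align}

We take $eA_-=W$ to be independent of $x^-$ and to lie in the Cartan subalgebra. We work with regular holonomies, $0<\alpha\cdot W<1$ for all positive roots $\alpha$. This region is called the alcove. A gluon \emph{mode} $t=\exp(inx^-)\,t_\alpha$ has charge $\alpha$, which is a root or zero, and $\hat p=n+\alpha\cdot W$. The zero modes are those with $n=0$ and $\alpha=0$. A subscript $0$ denotes the projection on them, and a prime denotes the complement. The quarks may be periodic or antiperiodic, and we assume that no quark mode has $\hat p=0$.

Split $A=B+\Phi$, where $B$ is the zero mode. The terms with time derivatives show that $\Pi=E_0-\partial_\perp\cdot B_\perp$ is conjugate to $W/e$. The mode coefficients of $|2\hat p|^{1/2}\Phi$ are creation operators for $p>0$ and annihilation operators for $p<0$.

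The Gauss law is $D_-E+D_\perp\cdot F_{-\perp}=ej$, with $\langle t,j\rangle=\psi^\dagger T_t\psi$. Its primed part fixes $E'$, and its zero mode is
\begin{equation}
\label{gauss}
\nabla\bar\nabla W=e^2\big([\bar\Phi,\hat p\Phi]+\tfrac12 j\big)_0 .
\end{equation}
In the canonical variables the right-hand side is a Cartan charge density, independent of $W$. Thus the total charge vanishes, and Eq.~(\ref{gauss}) determines $w=W-q$, where $q$ is the transverse mean of $W$. The residual gauge freedom is used to make $\Pi$ constant.

Now put $Z=(F_{12}+iE)/2$, so that
\begin{equation}
H=2\|Z\|^2-\int d^2x_\perp\,\psi^\dagger\bar\DD\,\hat p^{-1}\DD\psi .
\end{equation}
Without zero modes, this way of writing the gluon Hamiltonian as a square is known \cite{ABM}. We add to the Gauss law the Bianchi identity
$\hat pF_{12}=\bar\DD(\hat p\Phi-\nabla W/e)-\DD(\hat p\bar\Phi-\bar\nabla W/e)$,
and use the definition of $\Pi$. This gives
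\begin{equation}
\label{Z}
Z'=\hat p^{-1}\Big[\bar\DD\Big(\hat p\Phi-\frac{\nabla W}{e}\Big)+\frac e2\,j\Big]',
\qquad
Z_0=-\nabla\bar B+\frac e2[\bar\Phi,\Phi]_0+\frac i2\Pi .
\end{equation}
Hence $Z=Y-Q\bar B$, where $Y=Z|_{B=0}$ and $Q=\nabla+e\,\ad\,\Phi$. In gluodynamics the zero mode equation is therefore a least-squares problem. With $J=Q^\dagger Y$, its solution gives
\begin{equation}
\label{H}
H=2\|Y\|^2-2\,(J,M^{-1}J),\qquad
M=Q^\dagger Q=\nabla\bar\nabla+e^2\sum_t|\Phi_t|^2\,\alpha\otimes\alpha .
\end{equation}
The inverse is well defined, because $M$ is elliptic and $J$ is orthogonal to $\ker M=\ker Q$. Quarks add terms at most quadratic in $B$, so the zero mode equation stays linear.

Next we check that the sectors of gluodynamics are finite. Let $N_t$ be the number density of a mode with $p>0$. Then
\[
P_-=\int d^2x_\perp\Big[\sum_t(n+\alpha\cdot W)N_t+\frac{(\partial_\perp W)^2}{e^2}\Big],
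\qquad \Delta_\perp W=e^2\sum_t\alpha N_t .
\]
An integration by parts shows that $K$ is the sum of $n$ over all gluons. By neutrality, $K=\sum(n+\alpha\cdot q)$ for any $q$. The set of positive modes is the same throughout the alcove, so we may choose $q$ such that every simple affine root has $p=1/h$, where $h$ is the Coxeter number. Every gluon then has $p\geq1/h$.

Thus \emph{the sector $K$ contains at most $hK$ gluons}. The bound is attained by putting $Ka_i$ gluons in the $i$-th simple affine root. Here $a_i$ are the marks of the extended Dynkin diagram, which satisfy $\sum a_i\alpha_i=0$ and $\sum a_i=h$.

\head{4. The One-Loop Vertex in All Sectors}

\subhead{4.0. The Setting}

The calculation has three stages: graphs without zero modes, graphs with a zero mode, and the summation over modes. We first say precisely what is computed.

We expand in $e$ at fixed $q$. The kinetic energy of $q$ is a separate term in $H$, inversely proportional to the transverse area. As in Ref.~\cite{KMPV1}, the inverse Laplacian annihilates constants, so the transverse mean of $B$ is set to zero.

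The \emph{logarithm} of a graph is defined as follows. We integrate over the loop frequency, expand at large transverse loop momentum, and keep the angular average of the term of degree $-2$. A shift of the loop momentum changes that term by a total derivative with zero angular average, so the routing does not matter. Power divergences are assumed to be subtracted. The sign $\simeq$ denotes equality of logarithms.

The ordering is described by a parameter $\xi$ which multiplies each contraction of two fields in the same term of $H$. Normal ordering is $\xi=0$, and Weyl ordering is $\xi=1$.

The quantity we compute is $\Gamma$, the one-particle irreducible three-gluon vertex with each leg multiplied by the square root of its wave function renormalisation.

\subhead{4.1. The Feynman Rules}

From now on $\hat p$ is taken at $W=q$. Define $\hat w=\hat p^{-1}\ad\,w$. On a mode it equals $\nu\cdot w$, with $\nu=\alpha/p$. The field $\phi=(1+\hat w)^{1/2}\Phi$ has free commutators. To order $e^3$, the gluon part of Eq.~(\ref{Z}) is
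\begin{align}
Z'={}&\bar\nabla\phi+e\,\hat p^{-1}[\bar\phi,\hat p\phi]'+e[\bar B,\phi]
-\tfrac12\hat w\bar\nabla\phi+\tfrac12(\bar\nabla\hat w)\phi+(\nabla\hat w)\bar\phi\nonumber\\
&+e\,\hat p^{-1}\Big(\tfrac12[\bar\phi,\hat p\hat w\phi]-\tfrac12[\hat w\bar\phi,\hat p\phi]
-\hat w[\bar\phi,\hat p\phi]\Big)' .
\label{Zexp}
\end{align}
Let $\bar Z=-Z^\dagger$. It is obtained from $Z$ by exchanging barred and unbarred symbols. The sum $Z'+\bar Z'$ contains the combination
$(1-\frac12\hat w)\partial_\perp\cdot\phi_\perp+\frac32\partial_\perp\hat w\cdot\phi_\perp$,
in agreement with the expression for $D^a$ in Ref.~\cite{KMPV1} at $q<1/2$.

Let $k,\bar k,\omega$ be the eigenvalues of $\nabla,\bar\nabla,-i\partial_+$, with all momenta incoming. We read the vertices from
${\cal L}/2=\langle\bar\phi,\hat p\,\omega\phi\rangle+\langle\bar Z,Z\rangle$.
The propagator is $1/N$, with $N=k\bar k-p\omega-i0$. A one-loop graph contributes to ${\cal L}/2$ the product of its vertices and propagators, summed over modes and integrated with the measure $d\omega\,d^2\ell/(2i(2\pi)^3)$.

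The vertex $\phi_1\phi_2\bar\phi_3$ is
\begin{equation}
\label{tree}
V=-efp_3(\bar u_1-\bar u_2)=ef\,\frac{p_3^2}{p_1p_2p_3}\,\bar\PP ,
\end{equation}
where
\[
f=\langle t_1,[t_2,t_3]\rangle,\qquad \bar u_i=\bar k_i/p_i,\qquad \PP=p_1k_2-p_2k_1 .
\]
The vertex $\bar\phi_1\bar\phi_2\phi_3$ has $\PP$ in place of $\bar\PP$. Both $f$ and $\PP$ are cyclically symmetric. We set $\lambda=+1$ for a leg $\phi$ and $\lambda=-1$ for a leg $\bar\phi$.

Longitudinal momenta of internal lines are called $r$. We need
\begin{equation}
\label{ints}
\int\frac{d\omega}{2\pi i}\,\frac1N=\frac{\xi}{2|r|},\qquad
\int\frac{d\omega}{2\pi i}\,\frac1{N_1N_2}=\frac{\theta(-r_1r_2)}{|p|\,(\ell\bar\ell+yN_{\rm ext})} .
\end{equation}
The first integral is an equal-time contraction, which explains the factor $\xi$. In the second, $p=r_1-r_2$ is the momentum entering the pair of lines, $N_{\rm ext}$ is the value of $N$ for that momentum, and $\ell$ is the relative transverse momentum. Here and below,
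\[
x=r_1/p,\qquad y=x(1-x).
\]
The basic logarithm is
\begin{equation}
\frac12\int\frac{d^2\ell}{(2\pi)^2\,\ell\bar\ell}\simeq\epsilon=\frac1{2\pi}\ln\frac\Lambda\mu,
\qquad e^2\epsilon=4\tau .
\end{equation}

All the mode sums will be expressed through one operator. Let $\varphi(x)=\varphi(1-x)$ be defined for $0<x<1$ and set to zero elsewhere. For a mode $t$ of momentum $p$, and for $U=\ad$ or $U=F$, define
\begin{equation}
\label{K}
\langle s,\KK^U_\varphi\,t\rangle=\frac1{|p|}\,\Tr_U\big[T_s\,\varphi(\hat p/p)\,T_t\big].
\end{equation}
The trace runs over colours and over $n$. It is a finite sum over the ordered splittings of $t$ into two non-zero modes. A superscript $(l)$ on an operator means that it acts on $t_l$ in Eq.~(\ref{tree}).

\subhead{4.2. The Non-Zero Modes}

The quartic vertices without zero modes contain no transverse momenta. Their self-contractions are pure power divergences. A loop joining such a vertex to a cubic one is odd in $\ell$, since the cubic vertex is proportional to $p\ell$ or $p\bar\ell$. Only the self-energies and the triangle remain.

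\subhead{4.2.1. The Self-Energy}

The three helicity assignments and the symmetry factor give the numerator
\[
\frac{e^2}2\,\frac{1+x^4+(1-x)^4}{y^2}\,\ell\bar\ell .
\]
We use Eq.~(\ref{ints}) and the identity $x^4+(1-x)^4=1-4y+2y^2$. The kinetic term $-N$ is then multiplied by
\begin{equation}
\label{self}
1+4\tau\,\KK^{\ad}_{1/y-2+y}.
\end{equation}
The $\phi\phi$ self-energy is proportional to $\bar\ell^2$ and averages to zero.

\subhead{4.2.2. The Triangle}

Let $r_l$ belong to the line opposite to vertex $l$, so that $p_l=r_i-r_j$ for cyclic $(i,j,l)$. Exactly one vertex of the triangle is of the type $\bar\phi\bar\phi\phi$. There is one helicity assignment in which it is vertex 1, one in which it is vertex 2, and two in which it is vertex 3. By Eq.~(\ref{tree}), the longitudinal factors of the three vertices multiply to $-\Theta_l/(p_1p_2p_3)$, where
\begin{equation}
\Theta_1=\frac{p_1^2p_3^2}{r_2^2r_3^2},\qquad
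\Theta_2=\frac{p_2^2p_3^2}{r_3^2r_1^2},\qquad
\Theta_3=\frac{r_1^2}{r_2^2}+\frac{r_2^2}{r_1^2}.
\end{equation}
These agree with Eq.~(30) of Ref.~\cite{Thorn05}.

Introduce Feynman parameters $z_1,z_2,z_3$. The frequency integral gives $\delta(\sum z_mr_m)/(\ell\bar\ell+\ldots)^2$. After the usual shift, the factor $\PP$ at vertex $m$ becomes $p_m\ell+z_m\PP$. The part of the numerator that gives a logarithm is therefore $\ell\bar\ell\,\bar\PP\,p_l(z_ip_j+z_jp_i)$. Its parameter integral is
\begin{equation}
\label{spline}
\int d^3z\;\delta\Big(1-\sum z_m\Big)\,\delta\Big(\sum z_mr_m\Big)\,(z_ip_j+z_jp_i)
=\theta(-r_ir_j)\,\frac{r_ir_j}{p_l|p_l|}.
\end{equation}
Indeed, both sides vanish if the three $r_m$ have the same sign. If, say, $r_1$ is opposite in sign to $r_2$ and $r_3$, the delta functions leave a segment of weight $|r_1/(p_2p_3)|$. Its ends are $(-r_2,r_1,0)/p_3$ and $(r_3,0,-r_1)/p_2$. The integrand is linear, and its value at the midpoint gives Eq.~(\ref{spline}) for each $l$.

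The $l$-th term now depends only on the two lines that meet at vertex $l$. The logarithm of the triangle is
\begin{equation}
\label{tri}
4\tau\,\frac{e\,p_3\bar\PP}{p_1p_2}\sum_l\frac1{|p_l|}\,\Tr'\big[T_iT_j\tilde T_l\big],
\qquad \tilde T_l=\varphi_l(\hat p/p_l)\,T_l ,
\end{equation}
where
\[
\varphi_1=\varphi_2=\frac1y,\qquad \varphi_3=\frac{x^4+(1-x)^4}{y}=\frac1y-4+2y .
\]

The prime on the trace excludes the terms in which the line opposite to vertex $l$ is a zero mode. Such a term has $0<x<1$ only if $p_ip_j>0$. Its colour factor, summed over an orthonormal Cartan basis $v$, is $\sum_v\langle v,[t_j,[t_l,[t_i,v]]]\rangle=-\alpha_i\cdot\alpha_j\,f$. The excluded terms thus amount to
\begin{equation}
\label{missing}
-4\tau V\sum_{l:\;p_ip_j>0}\frac{\alpha_i\cdot\alpha_j}{|p_l|}\,
\varphi_l\Big(\frac{p_i}{p_i+p_j}\Big).
\end{equation}
We show in Section 4.3.2 that certain zero mode graphs equal Eq.~(\ref{missing}). We include those graphs now and drop the prime.

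Since $\varphi_l(x)=\varphi_l(1-x)$, the operator $\tilde T_l$ is antisymmetric with respect to the bilinear form, as $T_i$ and $T_j$ are. Hence $\Tr[T_iT_j\tilde T_l]=\frac12\Tr([T_i,T_j]\tilde T_l)$, and the completed triangle is
\begin{equation}
\label{trifinal}
2\tau\Big(\sum_l\KK^{\ad\,(l)}_{1/y}-\KK^{\ad\,(3)}_{4-2y}\Big)V .
\end{equation}

\subhead{4.2.3. The Quark Loop}

By Eqs.~(\ref{lagr}) and (\ref{Z}), the quark propagator is $-r/N$. A gluon $\phi$ of momentum $(p,k)$ couples through
\[
eT\Big(\frac{\bar\ell_{\rm out}}{r_{\rm out}}-\frac{\bar k}{p}\Big)
=\frac{eT\,\bar\PP}{p\,r_{\rm out}},
\]
and a gluon $\bar\phi$ couples through $eT\,\PP/(p\,r_{\rm in})$.

With the sign of the fermion loop, the self-energy numerator is $e^2\ell\bar\ell\,(1-x)/x$. Since $F$ is self-conjugate, it may be symmetrised to $e^2\ell\bar\ell\,(1-2y)/(2y)$. This adds $2\tau\KK^F_{1-2y}$ to Eq.~(\ref{self}).

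In the triangle, the two orientations give $\Theta_1=\Theta_2=0$ and $\Theta_3=-r_1/r_2-r_2/r_1=(1-2y)/y$. The steps of Section 4.2.2 then add $2\tau\KK^{F\,(3)}_{1-2y}V$ to Eq.~(\ref{trifinal}).

We now multiply each leg by the inverse square root of its kinetic factor. The terms $1/y$ cancel, and the graphs considered so far give
\begin{equation}
\label{nonzero}
\tau\sum_l\lambda_l\Big(\KK^{\ad}_{4-2y}-\KK^F_{1-2y}\Big)^{(l)}V .
\end{equation}

\subhead{4.3. The Zero Modes}

To order $e^3$, the elimination of $B$ and $w$ produces terms with one instantaneous line $1/(\ell\bar\ell)$. The line joins a coupling of $B$ to a coupling of $\bar B$, or a coupling of $w$ to the source in Eq.~(\ref{gauss}).

Let a leg with labels $p,k,\alpha,\lambda$ absorb the momentum $\ell$ from this line. Put
\[
\eta=\tfrac12+\lambda,\qquad m=k+\eta\,\ell,\qquad \tilde m=\bar k+(1-\eta)\,\bar\ell .
\]
The terms of $\langle\bar Z,Z\rangle$ with two gluons, and Eq.~(\ref{gauss}), give the helicity-conserving couplings
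\begin{equation}
\label{zv}
\bar B:\ -e\alpha m,\qquad B:\ -e\alpha\tilde m,\qquad
w:\ \nu\big(m\tilde m+\tfrac14\ell\bar\ell\big),\qquad
\hbox{source}:\ -e^2\alpha p .
\end{equation}
The term $(\nabla\hat w)\bar\phi$ in Eq.~(\ref{Zexp}) and its conjugate give the helicity-flip couplings
\begin{equation}
\label{flip}
w\phi\phi:\ -\nu\bar\ell^{\,2},\qquad w\bar\phi\bar\phi:\ -\nu\ell^2 .
\end{equation}
The zero modes also couple to $\phi_1\phi_2\bar\phi_3$. We need these couplings only at $\ell=0$, where they are
\begin{equation}
\label{zv3}
\bar B:\ -e^2fp_3(\nu_1-\nu_2),\qquad
w:\ -\tfrac12(\nu_1+\nu_2-\nu_3)V+efp_3(\bar u_1\nu_1-\bar u_2\nu_2).
\end{equation}

The zero mode line must be part of the loop. Otherwise it would either carry no transverse momentum, or force an external $p$ to vanish. In particular, it does not occur together with a quark loop. Two kinds of graphs are left.

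\subhead{4.3.1. Self-Contractions}

Here the loop consists of the zero mode line and one gluon propagator. By Eq.~(\ref{ints}), the propagator gives the constant $\xi/(2|p|)$. The product of the two couplings is a polynomial in $\ell$ and $\bar\ell$, so the logarithm is determined by its value at $\ell=0$.

For the self-energy, Eq.~(\ref{zv}) gives $2e^2\alpha^2k\bar k-2e^2\alpha^2k\bar k=0$. The zero modes therefore leave Eq.~(\ref{self}) unchanged.

For the vertex, the line joins leg $i$ to a coupling (\ref{zv3}). The product is
\begin{align*}
&e^2p_i\,\alpha_i\cdot\Big\{\tfrac12(\nu_1+\nu_2-\nu_3)V
+efp_3\big[(\bar u_i-\bar u_1)\nu_1-(\bar u_i-\bar u_2)\nu_2\big]\Big\}\\
&\qquad=e^2V\,p_i\,\alpha_i\cdot\Big(\sum_j\eta_j\nu_j-\nu_i\Big).
\end{align*}
The equality is immediate for $i=1,2$. For $i=3$ it follows from $\sum p_j\bar u_j=0$ and $\sum p_j\nu_j=0$. Define
\begin{equation}
\label{Omega}
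s_i={\rm sgn}\,p_i,\qquad S=\sum_is_i\alpha_i,\qquad
\Omega=2\sum_j\frac{\alpha_j^2}{|p_j|}-2\,S\cdot\sum_j\eta_j\nu_j .
\end{equation}
Multiplying the product by $\epsilon\xi/(2|p_i|)$ and summing over $i$, we obtain
\begin{equation}
\label{contr}
-\xi\,\tau\,\Omega\,V .
\end{equation}

\subhead{4.3.2. Exchange between Two Legs}

Here legs $i$ and $j$ exchange a zero mode and then enter a cubic vertex. By Eq.~(\ref{ints}) the graph vanishes unless $p_ip_j>0$. Write $p_{ij}=p_i+p_j$, with $(i,j,l)$ cyclic. The exchange changes $\PP$ to $\PP'=\PP-p_{ij}\ell$, and the denominator in Eq.~(\ref{ints}) depends on $\ell$ only through $|\PP'|$. The logarithm is therefore $\epsilon/|p_{ij}|$ times the large-$\PP'$ limit of the angular average of the other factors. The limits we need are
\begin{equation}
\label{avg}
\bar\PP'\to0,\qquad \frac{\bar\PP'}{\ell}\to0,\qquad
\frac{\bar\PP'}{\bar\ell}\to-p_{ij},\qquad
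\frac{\bar\ell}{\ell}\,\PP'\to-\bar\PP .
\end{equation}

Consider first the helicity flips. A flip of leg 3 would require a vertex $\phi\phi\phi$, which is absent. A flip of a leg $i\in\{1,2\}$, with the source on any other leg $j$, gives the factor $e^2\alpha_i\cdot\alpha_j\,(p_j/p_i)\,\bar\ell/\ell$. The cubic vertex becomes $efp_{3-i}^2\PP'/(p_1p_2p_3)$. By Eq.~(\ref{avg}), the graph contributes
\[
-4\tau V\,\frac{\alpha_i\cdot\alpha_j}{|p_{ij}|}\;\frac{p_j\,p_{3-i}^2}{p_i\,p_3^2}.
\]
Put $x=p_i/p_{ij}$. For $j=3$ the last fraction is $1/y$. For the pair $\{1,2\}$ the two flips add up to $(x^4+(1-x)^4)/y$. The flips thus give exactly Eq.~(\ref{missing}), and they are already included in Eq.~(\ref{nonzero}).

For the helicity-conserving exchange, Eq.~(\ref{zv}) gives
\[
-\frac{e^2\,\alpha_i\cdot\alpha_j}{p_ip_j}\;
\frac{(p_jm_i-p_im_j)(p_j\tilde m_i-p_i\tilde m_j)}{\ell\bar\ell}+{\rm const}.
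\]
Leg $i$ absorbs $\ell$ and leg $j$ absorbs $-\ell$. The first bracket is $(\eta_ip_j+\eta_jp_i)\ell-\PP$, and the second is a multiple of $\bar\ell$ minus $\bar\PP$. We multiply by $V\bar\PP'/\bar\PP$ and use Eq.~(\ref{avg}). The pair contributes
\[
-4\tau V\,s_i\,\alpha_i\cdot\alpha_j\Big(\frac{\eta_i}{p_i}+\frac{\eta_j}{p_j}\Big).
\]
The condition $p_ip_j>0$ can be built in by replacing $s_i$ with $(s_i+s_j)/2$. Since $\sum\alpha_i=0$, the sum over pairs is
\begin{align}
-2\tau V\sum_{i\neq j}(s_i+s_j)\,\eta_j\,\alpha_i\cdot\nu_j
&=\tau V\Big(4\sum_j\eta_j\frac{\alpha_j^2}{|p_j|}-2S\cdot\sum_j\eta_j\nu_j\Big)\nonumber\\
&=\tau V\Big(\sum_j\lambda_j\frac{4\alpha_j^2}{|p_j|}+\Omega\Big).
\label{exch}
\end{align}

\subhead{4.4. The Result and Its Summation}

Adding Eqs.~(\ref{nonzero}), (\ref{contr}) and (\ref{exch}), we arrive at the main result:
\begin{equation}
\label{main}
\Gamma\simeq\Big[1+\tau\Big(\beta^{(1)}+\beta^{(2)}-\beta^{(3)}+(1-\xi)\,\Omega\Big)\Big]V,
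\end{equation}
where $\Omega$ is given by Eq.~(\ref{Omega}) and
\begin{equation}
\label{beta}
\beta=\KK^{\ad}_{4-2y}+\frac{4\alpha^2}{|p|}-\KK^F_{1-2y}.
\end{equation}
The operator $\beta$ is a number on each charged mode, and a matrix on the neutral modes of a given momentum.

The middle term of Eq.~(\ref{beta}) has a simple meaning. Suppose the end points $x=0$ and $x=1$ were admitted in Eq.~(\ref{K}). Each would have the colour factor $\alpha^2$ and the value $4-2y=4$. So \emph{with Weyl ordering the zero modes supply the two end points, each with weight one half}.

These are the weights for which the Euler--Maclaurin formula is exact in the following form. Let $\tilde B_m$ be the Bernoulli polynomials continued periodically from $(0,1)$, with $\tilde B_1(0)=0$. For a polynomial $\chi$, and with half weights at the end points,
\[
\sum_{\substack{r\in\mathbb{Z}+\sigma\\0\leq r\leq p}}\chi(r)=\int_0^p\chi\,dr
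+\sum_{m\geq1}\frac{\tilde B_m(\sigma-p)\,\chi^{(m-1)}(p)-\tilde B_m(\sigma)\,\chi^{(m-1)}(0)}{m!}.
\]
Define $\BB^U_m$ by a trace over colour only,
\begin{equation}
\langle s,\BB^U_m\,t\rangle=\tr_U\big[T_s\,\tilde B_m(\hat p)\,T_t\big].
\end{equation}
By periodicity it depends on $q$ and on the colour of $t$, but not on $n$.

In Eq.~(\ref{K}) the two ends contribute equally, by the symmetry $x\to1-x$. For $\varphi=\varphi_0-2y$, the correction to the integral is therefore
\[
-\frac{2\varphi_0\,\BB^U_1}{p}+\frac{2\,\BB^U_2}{p^2}-\frac{4\,\BB^U_3}{3p^3}.
\]
The integrals give $\frac{11}3C$ for gluons and $\frac43T_R$ for quarks. Hence, exactly,
\begin{equation}
\label{closed}
\beta=\beta_0-\frac{8\BB_1^{\ad}-2\BB_1^F}{p}
+\frac{2\,(\BB_2^{\ad}-\BB_2^F)}{p^2}
-\frac{4\,(\BB_3^{\ad}-\BB_3^F)}{3p^3}.
\end{equation}

For odd $m$, transposition gives $\langle s,\BB^U_mt\rangle=\frac12\tr_U(\tilde B_m(\hat p)[T_t,T_s])$. So the odd coefficients are linear in the charge $\alpha$ of the mode. They vanish on neutral modes, and Eq.~(\ref{closed}) holds for both signs of $p$. In particular,
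\begin{equation}
\label{B1}
\BB_1^{\ad}=\sum_{\gamma>0}\Big(\gamma\cdot q-\frac12\Big)\gamma\cdot\alpha
=\alpha\cdot\Big(\frac C2\,q-\rho\Big),
\end{equation}
where $\rho$ is half the sum of the positive roots $\gamma$.

\head{5. The $P_-=2\pi/L$ Sector and the Higher Sectors}

\subhead{5.1. The Test for $SU(2)$}

Take $SU(2)$ without quarks, and write $q$ for $\alpha\cdot q$. The gluons $a,b,c$ have $|p|=q,\,1-q,\,1$. The first two cannot split, and the third splits only into $a$ and $b$. With $y=q(1-q)$, Eq.~(\ref{beta}) gives
\begin{equation}
\label{su2}
\beta_a=\frac4q,\qquad\beta_b=\frac4{1-q},\qquad\beta_c=8-4y .
\end{equation}
For this vertex $S=0$, so $\Omega=2/y$. Let $\Gamma_j$ be the helicity component in which leg $j$ is the barred one. It is multiplied by $1+\kappa_j\tau$, where
\begin{equation}
\label{kappa}
\kappa_{a,b}=8-4y+\frac{\pm4(2q-1)+2(1-\xi)}{y},\qquad
\kappa_c=-8+4y+\frac{4+2(1-\xi)}{y}.
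\end{equation}
The upper sign belongs to $a$. At $\xi=0$ these are the coefficients for the Hamiltonian of Ref.~\cite{KMPV1}.

Equality of $\kappa_a$ and $\kappa_b$ requires $q=1/2$. At that point
\[
(\kappa_a,\kappa_b,\kappa_c)=(15-8\xi,\;15-8\xi,\;17-8\xi).
\]
The three coefficients never coincide, which is statement (i).

\subhead{5.2. An Obstruction in Every Sector}

One might try to repair the mismatch by letting $q$ run as well. To exclude this, we use a combination of vertices that is insensitive to both $g$ and $q$.

Consider gluodynamics with any simple group. Let $t_1$ and $t_2$ be the unit modes of two simple affine roots that are joined in the extended Dynkin diagram. Let $t_3$ be the unit mode proportional to $[t_1,t_2]^\dagger$. This vertex acts in every sector $K\geq1$, because the state with $hK$ gluons found in Section 3 contains both $t_1$ and $t_2$. On each of the three modes $\beta$ is a number $\beta_j$.

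At tree level $\Gamma_j\propto p_j^2$. Since $p_1+p_2=|p_3|$, the quantity
\begin{equation}
{\cal R}=\sqrt{\Gamma_1/\Gamma_3}+\sqrt{\Gamma_2/\Gamma_3}
\end{equation}
equals 1 for all $g$ and $q$. At one loop with Weyl ordering, $\Gamma_j\propto p_j^2(1-2\tau\beta_j)$, and so
\[
{\cal R}\simeq1+\frac{\tau}{p_3}\sum_jp_j\beta_j .
\]

Any part of $p\beta$ that is linear in $p$ and $\alpha$ drops out of this sum. The helicity-dependent part of $\Omega$ shifts $p_j\beta_j$ by a multiple of $S\cdot\alpha_j$, so ${\cal R}$ does not depend on the ordering. By Section 4.4, $p\,(\KK^{\ad}_4+4\alpha^2/|p|)=4Cp-8\BB^{\ad}_1$, which is linear by Eq.~(\ref{B1}).

Only $-2\KK^{\ad}_y$ is left. It vanishes on $t_1$ and $t_2$, which cannot split. On $t_3$ it has two equal terms. Therefore
\begin{equation}
\label{obstr}
{\cal R}\simeq1-4\tau\,\frac{p_1p_2}{(p_1+p_2)^3}\,\big\|[t_1,t_2]\big\|^2 .
\end{equation}
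The coefficient of $\tau$ is strictly negative throughout the alcove. For $SU(2)$ it is $-4q(1-q)$. No change of $g$ or $q$ can cancel it, which is statement (ii).

A field redefinition polynomial in the transverse momenta does not help either. It changes the normalised vertex by multiples of the $N_j$. These can all vanish at complex momenta with $\PP=0$ and $\bar\PP\neq0$, where the logarithm (\ref{main}) survives.

\subhead{5.3. Recovering the Continuum Coefficient}

Now take Weyl ordering, and allow quarks. Let a neutral gluon $t_1$ with $|p_1|=K$ split into two charged gluons. In the components $\Gamma_2$ and $\Gamma_3$, the difference $\beta_2-\beta_3$ enters with opposite signs. The mean of the two relative corrections is therefore $\tau\,\alpha_2\cdot\beta t_1/(\alpha_2\cdot t_1)$. Since the roots span the Cartan subalgebra, the vertices of sector $K$ determine the matrix $\beta(K)$ on neutral gluons.

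On these modes Eq.~(\ref{closed}) reduces to
\begin{equation}
\label{neutral}
\beta(K)=\beta_0+\frac{2\,(\BB_2^{\ad}-\BB_2^F)}{K^2},\qquad
\BB_2^{\ad}=\sum_{\gamma}\tilde B_2(\gamma\cdot q)\,\gamma\otimes\gamma ,
\end{equation}
with the sum over all roots. The numerator does not depend on $K$. This proves Eq.~(\ref{two}), which is statement (iii). For $SU(2)$ gluodynamics,
\[
\beta(1)=8-4q(1-q),\qquad \beta(2)=\frac{15}2-q(1-q),\qquad
\frac{4\beta(2)-\beta(1)}{3}=\frac{22}{3}.
\]

The sector $K=1$ alone suffices if one averages over the holonomy. For $SU(2)$ the flat average of $8-4q(1-q)$ is $22/3$. In general, the trace of $\BB^U_2$ over the Cartan subalgebra is invariant under the affine Weyl group. Its average over the alcove thus equals its average over the maximal torus, which vanishes because $\tilde B_2$ has zero mean. The mean eigenvalue of $\beta(1)$ therefore averages to $\beta_0$.

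Finally, Eqs.~(\ref{main}) and (\ref{closed}) give the rate at which the continuum is approached. For either ordering, and uniformly in $q$, the coefficient of $\tau$ in Eq.~(\ref{main}) is $\beta_0+O(1/\min_j|p_j|)$. In Weyl-ordered gluodynamics, Eq.~(\ref{B1}) shows that the $1/p$ term of $\beta$ vanishes on all modes exactly when $q=2\rho/C$. For $SU(N)$ this is the centre-symmetric holonomy, and there the error is of second order.

\head{6. Conclusion and Outlook}

We have obtained the one-loop logarithm of the three-gluon vertex in all finite light-front sectors, for any simple group and with quarks. In its literal form, the test proposed in Ref.~\cite{KMPV1} fails: a finite sector of gluodynamics is not renormalised by one running coupling. The expectation that small sectors contain the continuum coefficient is nevertheless correct, in the precise sense of Eq.~(\ref{two}).

Equation (\ref{main}) also identifies the missing cubic counterterm. With Weyl ordering it is $-\tau\sum_l\lambda_l(\beta-\beta_0)^{(l)}V$. Once it is added, every three-gluon vertex in every sector runs with $\beta_0$ at this order. It is non-local in $x^-$, and it vanishes as $L\to\infty$ at fixed momenta.

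Our results are perturbative and hold at fixed regular holonomy. We have not computed the quartic or quark--gluon counterterms. Nor have we treated the walls of the alcove, or the quantum effects of the constant mode of $B$. These are the next steps towards a non-perturbative renormalisation of the sectors.

\end{document}
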